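\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath}
\begin{document}
\title{Elastic Spacetime and the Second Order Equations of State of Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We classify the equations of state of spacetime that depend, in an arbitrary nonlinear way, on the Riemann tensor, the matter stress tensor and the first two derivatives of the latter. No action is assumed. In every dimension $n\ge4$, each such correction of the Einstein equation that is compatible with matter conservation is proved to be the Einstein--Lovelock equation of an auxiliary metric, which is fixed by one scalar function of the stress. The result holds to all orders of the derivative expansion, and exactly at weak fields for analytic equations. The earlier classification stopped at next-to-leading order. In four dimensions the equations are those of the Ricci-based Palatini theories, and each follows from the equilibrium Clausius relation. Tiwari's tidal equation of state violates conservation, and we give its consistent completion.
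\end{abstract}
\maketitle

Curvature corrections to the Einstein equation usually bring higher derivatives of the metric with them, and Lovelock's theorem \cite{1} explains why. In $n$ dimensions a symmetric, identically conserved tensor made from the metric and its first two derivatives is a constant combination of $g_{\mu\nu}$, $G_{\mu\nu}$ and the Lovelock tensors $H_{(j)\mu\nu}$. Here $H_{(j)}$ has degree $j\ge2$ in the curvature and is nonzero only for $2j<n$. Admitting third derivatives adds no parity-even tensor \cite{2}. Palatini theories escape the theorem because their equations are nonlinear in the matter stress tensor and contain its derivatives. Is there any other escape at second order?

Thermodynamics poses this question without reference to an action. Jacobson \cite{3} obtained the Einstein equation from the Clausius relation on local Rindler horizons. The argument was extended to metric $f(R)$ gravity \cite{4}, to Palatini $f(R)$ gravity \cite{5}, and to general higher curvature Lagrangians \cite{6}. These works recover the field equations of a given theory. Tiwari \cite{7} looked instead for a new equation. He regarded spacetime as a viscous fluid, added a tidal term to the Clausius relation, and arrived at
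\begin{align}
&G_{\mu\nu}+\beta Y_{\mu\nu}=T_{\mu\nu},\tag{1}\\
&Y_{\mu\nu}=R^{\sigma\rho}R_{\mu\sigma\nu\rho}-\tfrac12RR_{\mu\nu}
-\tfrac14\big(R_{\sigma\rho}R^{\sigma\rho}-\tfrac12R^2\big)g_{\mu\nu}\notag
\end{align}
in units $8\pi G=\hbar=1$. He left its entropy production and its derivation from an action as open questions.

Equation (1) is not compatible with matter conservation. At a point where the Ricci tensor vanishes, $\nabla^\mu Y_{\mu\nu}=W_{\mu\sigma\nu\rho}\nabla^\mu R^{\sigma\rho}$, with $W$ the Weyl tensor. This term is missing from Eq.(10) of \cite{7}, and by Lovelock's theorem the divergence cannot vanish identically. A second order repair has to involve $T_{\mu\nu}$ itself. The closest work on such equations is that of Pani, Sotiriou and Vernieri \cite{8}. In four dimensions and at next-to-leading order in derivatives they found two parameters, which are realized by Palatini $f(R)$ gravity and by Eddington-inspired Born--Infeld gravity \cite{9}. We know of no classification beyond that order.

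This Letter has two aims: 1) to determine all consistent second order equations of state, to all orders and in every dimension $n\ge4$, and 2) to use the answer to complete Eq.(1) and settle the two questions about it.

We first obtain a family of equations from the Clausius relation. In four dimensions this family is known as the Einstein frame form of Ricci-based gravity \cite{10}. The new result, proved next, is that it is exhaustive. The proof uses the Noether identity for translations, an idea due to Takens and developed by Anderson and Pohjanpelto \cite{11}. Conservation alone does not imply an action at arbitrary differential order \cite{12}, so the restriction on derivatives has to be used. The Letter ends with the physical consequences.

Briefly, Jacobson's argument is modified as follows. Matter couples to $g$, but the horizons are taken to be null surfaces of a strained metric $q=g+\varepsilon$. Tildes denote quantities built from $q$. Indices are moved with $g$, except on these quantities. A dot denotes contraction, and juxtaposition of two-index tensors denotes the matrix product. Define the stress of spacetime by
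\begin{equation}
\sqrt{-g}\,\Sigma^{\mu\nu}=\sqrt{-q}\,\tilde G^{\mu\nu},\tag{2}
\end{equation}
and let the strain $\varepsilon(\Sigma)$ be a covariant power series with $\varepsilon(0)=0$.

Consider a local Rindler horizon of $q$ with generator $\ell$, affine parameter $\lambda$ and boost vector $\chi=-\kappa\lambda\ell$. Its temperature is $\kappa/2\pi$ and its entropy is $2\pi$ per unit $q$-area. The heat is the ordinary flux of $T^\mu{}_\nu\chi^\nu$, computed with the volume element of $g$. To lowest order in $\lambda$ the Raychaudhuri equation gives
\begin{align}
\delta S&=-2\pi\int\tilde R_{\mu\nu}\ell^\mu\ell^\nu\,\lambda\,d\lambda\,d\tilde A,\notag\\
\delta Q&=-\kappa\int\sqrt{g/q}\;q_{\mu\rho}T^\rho{}_\nu\ell^\mu\ell^\nu\,\lambda\,d\lambda\,d\tilde A.\tag{3}
\end{align}
The Clausius relation for all $q$-null $\ell$ fixes the symmetric part of $qT$ up to a multiple of $q$. For small strain the symmetric part of $qT$ determines $T$. Since $\varepsilon$ commutes with $\Sigma$, the solution is
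\begin{equation}
T=\Sigma+\Sigma\varepsilon-\Psi g\tag{4}
\end{equation}
with an unknown scalar $\Psi$. The Bianchi identity of $q$ reads $\partial_\mu(\sqrt{-g}\,\Sigma^{\mu\rho}q_{\rho\nu})=\frac12\sqrt{-g}\,\Sigma^{\mu\rho}\partial_\nu q_{\mu\rho}$. In normal coordinates of $g$ it gives
\begin{equation}
\nabla_\mu T^\mu{}_\nu=\tfrac12\Sigma\cdot\nabla_\nu\varepsilon-\nabla_\nu\Psi.\tag{5}
\end{equation}
Matter is therefore conserved if $\varepsilon=F'\equiv\partial F/\partial\Sigma$ and $2\Psi=\Sigma\cdot F'-F$. Here $F(\Sigma)$ is any scalar series beginning at second or higher order. A constant in $\Psi$ is a cosmological term, which we count as part of $T$. The same calculation of the divergence applies with $G$ replaced by $\mathcal H=G+\sum_{2\le j<n/2}c_jH_{(j)}$. We obtain the family
\begin{gather}
q=g+F',\qquad T=\Sigma+\Sigma F'+\tfrac12(F-\Sigma\cdot F')g,\tag{6}\\
\sqrt{q/g}\;\tilde{\mathcal H}^{\mu\nu}=\Sigma^{\mu\nu}.\tag{7}
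\end{gather}
Equation (6) determines $\Sigma$ and $q$ algebraically in terms of $T$. Thus Eq.(7) is of second order in both $g$ and $T$.

We now specify the class of equations to be classified. Give weight two to the curvature and to $T$, and weight one to each derivative. A second order equation of state has the form
\begin{equation}
G_{\mu\nu}+N_{\mu\nu}({\rm Riem},T,\nabla T,\nabla\nabla T)=T_{\mu\nu},\tag{8}
\end{equation}
where $N$ is a symmetric formal series of metric contractions of weight at least four. Any pure trace term is included in $N$. Iteration of (8) gives a unique series $T=E[g]=G+\cdots$. We call (8) \emph{consistent} if $\nabla\cdot E=0$ for every metric, so that conservation puts no further condition on the geometry. Two equations are \emph{equivalent} if they have the same $E$.

The requirement in \cite{8} is that $\nabla\cdot N$ vanish by virtue of (8) and $\nabla\cdot T=0$. This implies consistency in our sense: it equates $\nabla\cdot E$ to terms of higher weight that contain $\nabla\cdot E$.

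\emph{Theorem. Let $n\ge4$. Every equation (6), (7) is consistent. Conversely, every consistent equation (8) is equivalent to (6), (7) for exactly one choice of $F$ and the $c_j$. If $N$ converges near zero, so does $F$. The two equations then have the same solutions with conserved $T$ wherever ${\rm Riem}$, $T$, $\nabla T$ and $\nabla\nabla T$ are sufficiently small in an orthonormal frame.}

The first assertion follows from (5). For the converse we need some facts about linearized gravity. Write $\mathsf G(k)h\,e^{k\cdot x}$ for the linearized Einstein tensor of a wave $h\,e^{k\cdot x}$, with $k$ and $h$ complex. The map $\mathsf G(k)$ is symmetric and quadratic in $k$. For $k^2\ne0$ its image consists of all tensors transverse to $k$. Its kernel then consists of the symmetric products $k\odot\xi$, that is, of the quadratic forms divisible by the linear form $k$. A nonzero quadratic form has at most two non-proportional linear factors. Hence:

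(A) If $\mathsf G(k)\varepsilon=0$ for all $k$ in a hyperplane, then $\varepsilon=0$.

A \emph{vacuum wave} has $h=e\otimes e$ with $k^2=e^2=k\cdot e=0$. Its Einstein tensor vanishes and its curvature is proportional to $(k\wedge e)\otimes(k\wedge e)$. For $n\ge4$ these curvatures span the space of Weyl tensors, which is irreducible under the complex orthogonal group.

Let $U_i$ be the space of tensors with $i$ symmetric derivative indices and two symmetric tensor indices, such that the contraction of one index of each kind vanishes. It is irreducible under $GL(n)$, so it is spanned by the tensors $k^{\otimes i}\otimes v\otimes v$ with $k\cdot v=0$. By continuity we may require $k^2\neq0$. Let $D^it$ be the invariant projection onto $U_i$ of the symmetrized $i$th covariant derivative of a symmetric tensor $t$. If $t$ is conserved, then $\nabla t=D^1t$, and $\nabla\nabla t-D^2t$ is bilinear in ${\rm Riem}$ and $t$ by the Ricci identity.

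The linearized values of $W$, $G$, $D^1G$ and $D^2G$ on waves span the full spaces of these variables. By choosing in turn the second, third and fourth derivatives of the metric, we can therefore assign the four variables independently at a point. We call a covariant symmetric two-tensor that is polynomial in them \emph{admissible}.

For conserved $T$, Eq.(8) can be solved for $G$:
\begin{equation}
G=\Theta(W,T,D^1T,D^2T)=T+\cdots.\tag{9}
\end{equation}
Take two consistent equations, and let $\Delta$ be the term of lowest weight in $\Theta_1-\Theta_2$. Subtracting the identities $G=\Theta_i(W,E_i,D^1E_i,D^2E_i)$ shows that $E_1-E_2$ begins with $-\Delta(W,G,D^1G,D^2G)$. This is nonzero because the variables are independent. Thus two consistent equations are equivalent exactly when they have the same $\Theta$. Otherwise their first difference is an admissible conserved tensor.

For example, adding to $F$ a homogeneous invariant $f$ of degree $j$ first changes $E$ at weight $2j$, by
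\begin{equation}
X_f^{\mu\nu}=\frac{\delta(\sqrt{-g}\,G^{\mu\nu})}{\sqrt{-g}}
+(Gf')^{\mu\nu}+\tfrac12(f-G\cdot f')g^{\mu\nu}.\tag{10}
\end{equation}
Here $f$ and $f'$ are evaluated at $\Sigma=G$, and the variation is $\delta g_{\mu\nu}=f'_{\mu\nu}$. The part of $X_f$ with the fewest factors is the linearized Einstein tensor of $f'(G)$. It has $j-1$ factors, and by (A) it is nonzero if $f\ne0$.

\emph{Lemma. An admissible conserved tensor $X$ of weight $2j\ge4$ equals $X_f+cH_{(j)}$ for some invariant $f$ of degree $j$ and some constant $c$.}

Let $m$ be the least number of factors in a monomial of $X$. Such a monomial contains $d=2j-2m$ derivatives. If $d=0$, then $X$ is algebraic in the curvature and Lovelock's theorem applies. For $d>0$ we show that $d=2$ and that the part of $X$ with $m$ factors equals that of some $X_f$. Lovelock's theorem then applies to $X-X_f$.

If $m=1$, then $d=2$. Linearized conservation leaves only $\Box G_{\mu\nu}$ and $\partial_\mu\partial_\nu R-\eta_{\mu\nu}\Box R$. These are the linearized Einstein tensors of $-2R_{\mu\nu}$ and $-2R\eta_{\mu\nu}/(n-2)$, both of the form $f'(G)$. From now on $m\ge2$.

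Put $g=\eta+h$. The tensor $X$ begins at order $h^m$. Polarize this term and evaluate it on $m$ waves $(k_i,h_i)$, obtaining a polynomial $\hat X$ that is symmetric in the waves. With $K=\sum_{i=1}^mk_i$, conservation gives
\begin{equation}
K\cdot\hat X=0.\tag{11}
\end{equation}
For $h$ of compact support, conservation also gives $\int\sqrt{-g}\,X^{\mu\nu}\partial_\rho g_{\mu\nu}=0$, since $\partial_\rho g$ is a Lie derivative. Take the term of order $h^{m+1}$ in this identity, polarize it and pass to Fourier transforms. For $m+1$ waves with $k_0=-K$ the result is
\begin{equation}
\sum_{i=0}^m k_iA_i=0,\qquad A_i=h_i\cdot\hat X(\text{all waves except }i).\tag{12}
\end{equation}
This polynomial identity holds for complex data as well. Below we often work with generic data and extend polynomial identities by continuity.

First we show that the monomials with $m$ factors contain no Weyl tensor. Let $a$ be the largest number of Weyl factors in one of them. Since $d>0$, we have $a<m$. The polynomial $\hat X$ vanishes if more than $a$ of its arguments are vacuum waves. Take waves $1,\dots,a$ to be vacuum waves. Then $\hat X$ is not identically zero, and it depends on these waves only through their Weyl tensors.

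In particular, $\hat X$ is homogeneous of degree two in each of $k_1,\dots,k_a$. Equation (11) therefore splits into $k_i\cdot\hat X=0$ for $i\le a$ and $K'\cdot\hat X=0$, where $K'=\sum_{i>a}k_i$. Hence $a+1<n$, and $k_1,\dots,k_a,K'$ are generically independent.

Let wave $0$ also be a vacuum wave. Then $A_i=0$ for $i>a$, because $A_i$ has $a+1$ vacuum arguments. If $k_1,\dots,k_a,K'$ are independent, so are $k_0,\dots,k_a$, and (12) gives $A_0=0$. That is,
\begin{equation}
e\cdot\hat X\cdot e=0\quad\text{if}\quad K^2=e^2=e\cdot K=0.\tag{13}
\end{equation}

Suppose $a\ge1$, and put $L=K-k_1$. Generically $L^2\ne0$ and $b\equiv k_1\cdot L\ne0$. The tensor $\hat X$ is transverse to $k_1$ and $L$, so it is a quadratic form on their nondegenerate orthogonal complement, of dimension $n-2\ge2$. Rescaling $k_1$ only rescales $\hat X$, and a suitable rescaling makes $K$ null. By (13) the form vanishes on the null cone of the complement. It is therefore a multiple of the induced metric:
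\begin{equation}
b^2\hat X=s\,\big[b^2\eta-2b\,k_1\odot L+L^2k_1\otimes k_1\big],\tag{14}
\end{equation}
where $s={\rm tr}\hat X/(n-2)$. This identity extends to $b=0$, where it gives $s=0$ if $L^2\ne0$.

Now $s$ depends on the first wave only through $k_1\wedge e_1$. The plane of this bivector always contains a nonzero vector orthogonal to $L$. We can take that vector as $k_1$ without changing the bivector. Hence $s$ vanishes identically, and by (14) so does $\hat X$. This contradiction proves $a=0$.

Next we find the form of $\hat X$. It now depends only on the $k_i$ and on $t_i=\mathsf G(k_i)h_i$. We take $t_i=v_i\otimes v_i$ with $k_i\in v_i^\perp$. Then $\hat X$ has degree at most two in each $k_i$, and total degree $d$.

Equations (11) and (13) hold for all such data with $K\ne0$, including null or vanishing $k_i$. Indeed, since $m\ge2$, an arbitrarily small change that keeps $K$ fixed makes all the $k_i$ non-null. A vanishing $k_i$ is first moved within $v_i^\perp$, and the other $v_i$ follow their momenta.

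Fix all the data except $k_1$, with $v_1\cdot L\ne0$. As $k_1$ ranges over $v_1^\perp$, the vector $K$ ranges over an affine hyperplane that misses the origin. So $\hat X$ extends uniquely to a homogeneous quadratic function of $K$, which is transverse by (11). Such a function has the form $P^{\mu\sigma\nu\rho}K_\sigma K_\rho$, where $P$ has the symmetries of a curvature tensor. By (13), $P$ is orthogonal to every Weyl tensor. Its contraction with a linearized curvature thus depends only on the Einstein tensor. Since $\mathsf G$ is symmetric, this means
\begin{equation}
\hat X=\mathsf G(K)\varepsilon,\quad\varepsilon\text{ independent of }k_1.\tag{15}
\end{equation}

We need one more consequence of (12), which can be written $\sum_{i\ge1}k_i(A_i-A_0)=0$. If a vector $u$ is orthogonal to $k_2,\dots,k_m$ but not to $k_1$, it follows that $A_0=A_1$. Both sides are polynomial in $(k_i,t_i)$ for $i\ge2$. For independent $k_1,k_2$ choose such a $u$, and let each $k_i$ with $i\ge3$ tend to zero along a non-null direction in $u^\perp\cap v_i^\perp$. By continuity, for all $k_1$ and $k_2$,
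\begin{equation}
A_0=A_1\quad\text{if}\quad k_3=\dots=k_m=0.\tag{16}
\end{equation}

We can now prove $d=2$. The number $d$ is even, so suppose $d\ge4$. Let $r$ be the least number of nonzero momenta for which $\hat X$ does not vanish identically. Then $d\le2r$, so $r\ge2$. Take $k_1,\dots,k_r$ generic and the other momenta zero.

By minimality $\hat X$ vanishes at $k_1=0$. Equation (15) then gives $\mathsf G(L)\varepsilon=0$, so $\varepsilon=L\odot\xi$ with $\xi$ independent of $k_1$. The restriction of the quadratic form $\varepsilon$ to $K^\perp$ is determined by $\hat X$. Since $L=-k_1$ on $K^\perp$, this restriction is divisible by $k_1$. By symmetry it is divisible by each of $k_1,\dots,k_r$. For $r\ge3$ these linear forms are pairwise non-proportional on $K^\perp$, which would force $\hat X=0$. Hence $r=2$, $d=4$ and $L=k_2$.

In this case $\hat X=-\mathsf G(K)(k_1\odot\xi)$. Its part linear in $k_1$ is $-\mathsf G(k_2)(k_1\odot\xi)$. This part must vanish, since it would be cubic in $k_2$. So $\xi$ is parallel to $k_2$, and $\hat X=\Gamma\,\mathsf G(K)(k_2\otimes k_2)$ with $\Gamma$ independent of $k_1$. The last factor depends only on $k_1\wedge k_2$ and is symmetric in the two momenta. Hence $\Gamma$ is independent of $k_2$ as well. With $\mathsf G(k_0)h_0=v_0\otimes v_0$, Eq.(16) becomes
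\[
\Gamma(v_1,v_2,\dots)(v_0\cdot k_2)^2=\Gamma(v_0,v_2,\dots)(v_1\cdot k_2)^2.
\]
For generic $v_i$ this holds for all $k_2\in v_2^\perp$, because the conditions $v_1\cdot k_1=v_0\cdot k_0=0$ can be solved for $k_1$, with $k_0$ and $k_1$ non-null. The two squares are linearly independent functions on $v_2^\perp$. Thus $\Gamma=0$, a contradiction, and $d=2$.

Finally, take all momenta generic. By (15) the part of $\hat X$ quadratic in $k_1$ is $\mathsf G(k_1)\varepsilon$. As $d=2$, it equals the value of $\hat X$ at $k_2=\dots=k_m=0$. By (A), $\varepsilon$ is therefore independent of all momenta and quadratic in each of $v_2,\dots,v_m$. Starting from the second wave gives the same $\varepsilon$, again by (A), so it is quadratic in $v_1$ too.

It follows that $\varepsilon(t_1,\dots,t_m)$ is multilinear, symmetric and Lorentz covariant. Equation (16) at $k_2=0$ gives
\[
t_0\cdot\varepsilon(t_1,t_2,\dots)=t_1\cdot\varepsilon(t_0,t_2,\dots).
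\]
This holds for all $t_0,t_1$, because generic $v_0,v_1$ have a common non-null normal $k_1$. So $t_0\cdot\varepsilon$ is totally symmetric, and $\varepsilon$ is the polarization of $f'$ for an invariant $f$ of degree $m+1=j$. This proves the Lemma.

The classification follows by induction. Suppose that the series $E$ of a consistent equation agrees with that of (6), (7) below weight $2j$. The difference at weight $2j$ is admissible and conserved, so it equals $X_f+cH_{(j)}$. Adding $f$ to $F$ and $c$ to $c_j$ removes it without affecting lower weights. The choice is unique, since $X_f$ has a nonzero part with $j-1$ factors when $f\ne0$, while $H_{(j)}$ has none.

It remains to prove convergence. If $N$ is analytic, so is $\Theta$, by the implicit function theorem. Write $J=\partial\varepsilon/\partial T$, where $\varepsilon=F'$ is regarded as a formal series in $T$. At a point where $\nabla T=0$, use $\nabla_{(\sigma}\nabla_{\rho)}\varepsilon=J\,\nabla_{(\sigma}\nabla_{\rho)}T$, and apply the Ricci identity to $\varepsilon$ for the antisymmetric part. After substituting (9), the left side of (7) becomes an analytic function of $W$, $T$, $D^2T$, $\varepsilon$ and $J$. Differentiate (7) with respect to $W$ and $D^2T$ at $W=D^2T=0$. The right side drops out, leaving an analytic system $\Phi(T,\varepsilon,J)=0$ that the formal series satisfy.

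Linearize this system in $\varepsilon$ and $J$ at $T=\varepsilon=0$, $J=J(0)$. The $W$ derivative changes by $-\frac12W_{\mu\sigma\nu\rho}\delta\varepsilon^{\sigma\rho}$. This vanishes for all $W$ only if $\delta\varepsilon$ is pure trace, as is seen on vacuum waves. If $\delta\varepsilon=0$, the $D^2T$ derivative along $k\otimes k\otimes t$ changes by $\mathsf G(k)\,\delta J\,t$. By (A) this always vanishes only if $\delta J=0$. The linearization is thus injective in $J$ and the trace-free part of $\varepsilon$.

The implicit function theorem now expresses $J$ analytically through $T$ and ${\rm tr}\,\varepsilon$. Along each ray $\tau T$, the equation $d\varepsilon/d\tau=JT$ is an analytic ordinary differential equation with $T$ as a parameter. Hence $\varepsilon(T)$ converges. The same argument applies to $d\Psi=\frac12\Sigma\cdot d\varepsilon$ with $\Sigma=(T+\Psi)(1+\varepsilon)^{-1}$. Therefore $\Sigma(T)$, its inverse and $F=\Sigma\cdot\varepsilon-2\Psi$ all converge. Near zero both field equations reduce to the same analytic relation (9), which proves the Theorem.

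The Theorem has three general consequences.

1) Every consistent equation of state is equivalent to one derived from an action. Let $\mathcal L$ be the Lovelock Lagrangian belonging to $\mathcal H$, and let $I_m$ be the matter action. Equations (6) and (7) follow from
\begin{align}
I={}&\frac12\int\Big[\sqrt{-q}\,\tilde{\mathcal L}+\sqrt{-g}\,\big(\Sigma\cdot(q-g)-F\big)\Big]\notag\\
&+I_m[g]\tag{17}
\end{align}
on varying $q$, $g$ and $\sqrt{-g}\,\Sigma^{\mu\nu}$. In four dimensions $\tilde{\mathcal L}$ can be written as $q^{\mu\nu}R_{\mu\nu}$, with $q^{\mu\nu}$ the inverse of $q$ and with an independent symmetric connection. Then $q$ and $\Sigma$ can be eliminated algebraically by iteration. The result is a Palatini Lagrangian $R-F(G)+\cdots$ built from the symmetric Ricci tensor.

2) Second derivatives of the stress tensor are unavoidable at every order. If $f$ is the lowest term of a nonzero $F$, then $\Theta$ first differs from that of the Lovelock equation with the same $c_j$ by $-X_f$, evaluated with $T$ in place of $G$. This term contains $D^2T$. A consistent equation without $\nabla\nabla T$ is therefore equivalent to Lovelock's, and in four dimensions to Einstein's, however it depends on ${\rm Riem}$, $T$ and $\nabla T$. In \cite{8} the necessity of such terms was shown at next-to-leading order.

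3) In four dimensions $F$ is a series in ${\rm tr}\,\Sigma,\dots,{\rm tr}\,\Sigma^4$. There are exactly $2,3,5,6,\dots$ free parameters at weights $4,6,8,10,\dots$. The first two are those of \cite{8}.

What becomes of Eq.(1)? In four dimensions choose $F=-\frac\beta2[{\rm tr}\,\Sigma^2-\frac12({\rm tr}\,\Sigma)^2]$, so that $F'(G)_{\mu\nu}=-\beta R_{\mu\nu}$. Equation (10) gives $X_F=\beta Y+\frac\beta2\Box G$. The exact and consistent system (6), (7) thus has the expansion
\begin{equation}
G_{\mu\nu}+\beta Y_{\mu\nu}=T_{\mu\nu}-\frac\beta2\Box T_{\mu\nu}+(\text{weight}\ge6).\tag{18}
\end{equation}
The whole tidal term of \cite{7} is recovered, including its trace part, but it must be accompanied by $\Box T_{\mu\nu}$. To this order Eq.(18) is Eddington-inspired Born--Infeld gravity, corresponding to $\beta_1=0$, $\beta_4=\beta/2$ in \cite{8}. All consistent second order equations that agree with (18) are obtained by adding cubic and higher terms to $F$. Equation (17) supplies their action.

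Is entropy produced? In four dimensions every consistent equation of state is equivalent to one obtained from the equilibrium relation between the two expressions in (3). No production term is needed at the order in $\lambda$ that determines the field equation. The scalar $\Psi$ is a function of state, and $\varepsilon=F'(\Sigma)$ is a reversible relation between strain and stress. The response of spacetime in these equations is therefore elastic. This does not exclude dissipation by horizon shear at higher order in $\lambda$.

In conclusion, the second order equations of state that respect matter conservation are the Einstein--Lovelock equations of a strained metric, labelled by one scalar function and the Lovelock constants. The result concerns expansions about flat empty spacetime built without the Levi-Civita tensor. We make no claim about equations that are not analytic there, or about three dimensions.

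\end{document}
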